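\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Fluctuations of Parabolic Equations with\\ Large Mixing Potentials of Finite Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
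\maketitle

\begin{abstract}
We study the heat equation with potential $i\eps^{-1}V(x/\eps)$ in dimension $d\geq3$. We assume only that $V$ has finite variance and that its maximal correlation coefficient tends to zero, at no prescribed rate. By a block averaging renormalization, we prove that spatial averages of the solution satisfy a central limit theorem at the scale $\eps^{(d-2)/2}$ in every dimension, with convergence of all moments, and we identify the pointwise fluctuations. For the pointwise expansion around the homogenized solution, rather than around the mean, $5/2$ moments suffice when $d=3$ and three suffice when $d\geq4$. Neither exponent can be lowered.
\end{abstract}

\section{Introduction}

A rapidly oscillating potential of mean zero affects a diffusion on large scales only if its amplitude is large. In dimension $d\geq3$, a potential with correlation length $\eps$ and amplitude $\eps^{-1}$ acts in the limit as a constant. This homogenization result requires only ergodicity and a condition on the covariance \cite{GB16}. The known descriptions of the fluctuations around the limit require much more. We show that they hold under the same hypotheses as Bradley's central limit theorem \cite{Br} for the potential itself.

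For potentials of order one, Gaussian fluctuations were obtained in \cite{FOP,B08}. For large real Gaussian potentials and short times, Bal \cite{B10} proved a central limit theorem for spatial averages by summing diagrams, and pointed out that the method does not extend to Poissonian or mixing potentials. The work closest to ours is that of Gu and Bal \cite{GB15}, on the equation considered here. Their main theorem is a central limit theorem in $d=3$ for Gaussian and Poissonian potentials. For potentials with six moments that mix faster than any power, they also obtain pointwise expansions in $d\geq5$, and in $d=4$ for constant initial data. These expansions do not capture spatial averages, which fluctuate on a smaller scale. The recent papers \cite{GR,DS} concern a different regime, the four-dimensional Anderson model with Gaussian noise at a stronger, critical coupling.

Theorem \ref{thm:main} below gives the central limit theorem for spatial averages in all dimensions $d\geq3$, for all times and all bounded initial data. The potential needs two moments, no mixing rate and no special structure. Theorem \ref{thm:point} gives the pointwise fluctuations for the same potentials, including non-constant data in $d=4$. Theorem \ref{thm:bias} determines how many moments are needed to control the deterministic part of the error. To our knowledge, Theorem \ref{thm:main} is new in $d\geq4$ even for bounded potentials with a finite range of dependence.

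With two moments one cannot expand in powers of $V$, and mixing alone provides no Poincar\'e inequality on the probability space. We instead add to the generator a damping term that acts only on averages over cubes of side $\ell$. The resulting semigroup is local at scale $\ell$, however large the potential is. Passing from $\ell$ to $2\ell$ is a linear operation up to a quadratic term, and the fluctuations of that term are smaller by a power of $\ell$.

The damping term comes from Ba{\l}aban's block spin renormalization \cite{Ba}, see also \cite{Di}. Renormalization group methods for stochastic PDEs appear in \cite{Ku,Du}. In homogenization, optimal bounds were derived from locality at each scale in \cite{AKM,GO}, and the reduction of fluctuations to a linear functional of one random field is developed in \cite{GM,DGO}. The linear equation \eqref{eq:veps} used here is that of \cite{GB15}. Our computation of the mean uses the Kipnis--Varadhan corrector \cite{KV}, as that paper does.

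Section \ref{sec:results} contains the statements, and Section \ref{sec:first} collects basic estimates. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} from a linearization estimate, which is proved in Section \ref{sec:block}. Theorems \ref{thm:point} and \ref{thm:bias} are proved in Sections \ref{sec:point} and \ref{sec:bias}. The Appendix contains the proofs of the basic estimates.

We use the following notation. Expectation over the medium is $\E$, the norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $X^\circ=X-\E X$. Expectation over an independent Brownian motion $B$ started at $x$ is $\E_x$. The semigroup $Q_t=e^{t\Delta/2}$ has kernel $q_t$, and $G_\lambda$ is the Green's function of $\lambda-\frac12\Delta$. The pairing $\la g,f\ra=\int gf$ is bilinear, $A^\tr$ is the corresponding transpose, and $\|A\|_{r\to r}$ is the operator norm on $L^r(\R^d)$. Convolution is denoted by $\star$ in space and by $*$ in time. A dyadic number is an element of $\{1,2,4,\dots\}$. For dyadic $\ell$, $\C_\ell$ is the family of cubes $\ell(z+[0,1)^d)$, $z\in\mathbb Z^d$. Throughout, $0<\eps<\frac12$. The constants $c,C$ and those in $\les$ may depend on $d$, the law of $V$, the time horizon and fixed exponents. Unless we say otherwise, they do not depend on $\eps$ or on the scales.

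\section{Problem setup and main results}\label{sec:results}

Let $d\geq3$, and let $V$ be a real, jointly measurable, stationary random field with $\E V(0)=0$ and $\E V(0)^2<\infty$. Its covariance is $R(x)=\E\{V(0)V(x)\}$. We consider
\begin{equation}\label{eq:main}
\partial_tu_\eps=\frac12\Delta u_\eps+\frac i\eps V\Big(\frac x\eps\Big)u_\eps,\qquad u_\eps(0,\cdot)=f\in L^\infty(\R^d).
\end{equation}
As in \cite{GB16,GB15}, the solution is the one given by the Feynman--Kac formula.

Let $\rho(r)$ be the supremum of $|\mathrm{Corr}(X_1,X_2)|$ over compact sets $K_1,K_2$ at distance at least $r$ and square integrable $X_j$ measurable with respect to $V|_{K_j}$. This is the mixing coefficient of \cite{GB16,GB15}.

\begin{assumption}\label{ass}
One of the following holds:
\begin{itemize}
\item[(M)] $\rho(r)\to0$ as $r\to\infty$;
\item[(G)] $V$ is Gaussian and $R\in L^1(\R^d)$.
\end{itemize}
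\end{assumption}

Our subject is case (M). We include the much easier case (G) because the Gaussian fields of \cite{GB15} need not satisfy (M). In both cases $R(x)=(2\pi)^{-d}\int\hat R(k)e^{ik\cdot x}dk$ with $\hat R$ bounded, continuous and integrable (Lemma \ref{lem:clt}). Set
\[
\sigma^2=\frac4{(2\pi)^d}\int_{\R^d}\frac{\hat R(k)}{|k|^2}dk,\qquad u_{hom}(t)=e^{-\sigma^2t/2}Q_tf.
\]
Let $\dot W$ be a spatial white noise, and let $v_\eps,v$ be the mild solutions, with zero initial data, of
\begin{align}
\partial_tv_\eps&=\tfrac12\Delta v_\eps-\tfrac12\sigma^2v_\eps+i\eps^{-1}V(x/\eps)\,u_{hom},\label{eq:veps}\\
\partial_tv&=\tfrac12\Delta v-\tfrac12\sigma^2v+i\sqrt{\hat R(0)}\,\dot W(x)\,u_{hom}.\label{eq:v}
\end{align}
When $d\geq4$, $v(t)$ is a random distribution.

\subsection{Central limit theorem: $d\geq3$}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for $f\in L^\infty$, $g\in L^1\cap L^\infty$ and $t>0$,
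\begin{equation}\label{eq:weaklin}
\big\|\la g,u_\eps(t)-\E u_\eps(t)-v_\eps(t)\ra\big\|_2=o\big(\eps^{\frac{d-2}2}\big).
\end{equation}
Moreover, jointly for any finite number of pairs $(t,g)$,
\[
\eps^{-\frac{d-2}2}\la g,u_\eps(t)-\E u_\eps(t)\ra\Rightarrow\la g,v(t)\ra
\]
in distribution, and the moments of all orders converge.
\end{theorem}

\subsection{Pointwise fluctuations and the deterministic error}

In the next two theorems, $f(x)=\int e^{i\xi\cdot x}\mu(d\xi)$ for a finite complex measure $\mu$. This class contains $C_c^\infty$ and the constants. Define
\[
\kappa=\kappa_\eps=\eps^{\frac12}\ \ (d=3),\qquad \kappa=\eps|\log\eps|^{\frac12}\ \ (d=4),\qquad\kappa=\eps\ \ (d\geq5).
\]
Let $\Phi_\lambda=G_\lambda\star V$. When $d\geq5$, $\Phi_\lambda(x)$ converges in $L^2(\Omega)$ as $\lambda\to0$ to the stationary corrector $\Phi(x)$.

\begin{theorem}\label{thm:point}
Under Assumption \ref{ass}, for $t>0$ and $x\in\R^d$,
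\begin{equation}\label{eq:pointlin}
\|u_\eps(t,x)-\E u_\eps(t,x)-v_\eps(t,x)\|_2=o(\kappa).
\end{equation}
If $d=3$, the finite dimensional distributions of $\kappa^{-1}(u_\eps-\E u_\eps)$ converge to those of $v$. If $d\geq4$, then \eqref{eq:pointlin} also holds with $i\eps u_{hom}(t,x)\Phi_{\eps^2}(x/\eps)$ in place of $v_\eps(t,x)$, and
\[
\frac{u_\eps(t,x)-\E u_\eps(t,x)}\kappa\Rightarrow
\begin{cases}iu_{hom}(t,x)\,N\big(0,\hat R(0)/(2\pi^2)\big),&d=4,\\ iu_{hom}(t,x)\,\Phi(0),&d\geq5.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:bias}
Let $\nu_3=\frac52$, and $\nu_d=3$ for $d\geq4$. Fix $t>0$ and $x\in\R^d$.
\begin{enumerate}
\item Under Assumption \ref{ass}, if $\E|V(0)|^{\nu_d}<\infty$, then
\[
\lim_{\eps\to0}\frac{\E u_\eps(t,x)-u_{hom}(t,x)}\kappa=
\begin{cases}0,&d=3,4,\\-it\,\E\{\Phi(0)|\nabla\Phi(0)|^2\}\,u_{hom}(t,x),&d\geq5.\end{cases}
\]
\item For every $\nu\in[2,\nu_d)$ there is a potential with finite range of dependence and $\E|V(0)|^\nu<\infty$ such that, for $f=1$, $\kappa^{-1}|u_\eps(t,x)-u_{hom}(t,x)|\to\infty$ in probability.
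\end{enumerate}
The convergence in the first part is uniform in $x$.
\end{theorem}

\subsection{Remarks on the results}

When $d=3$, the three theorems give $\eps^{-1/2}(u_\eps-u_{hom})\Rightarrow v$, both pointwise and against test functions, whenever Assumption \ref{ass} holds and $\E|V(0)|^{5/2}<\infty$. This contains the main theorem of \cite{GB15}, and the exponent $5/2$ is optimal. When $d\geq4$, they give the expansions of \cite{GB15} with three moments instead of six, no mixing rate, and non-constant data in $d=4$. Our variance in $d=4$ differs from the one printed in the arXiv version of \cite{GB15} by the area $2\pi^2$ of the unit sphere, which arises in polar coordinates.

All moments converge in Theorem \ref{thm:main} although $v_\eps$ may have only two. The reason is that the effect of a very large value of an imaginary potential saturates. We use this saturation throughout, and make no claim about real potentials.

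\section{Rescaling and basic estimates}\label{sec:first}

We work in microscopic variables. Let
\[
P_tf(x)=\E_x\{f(B_t)e^{i\theta_t}\},\qquad\theta_t=\eps\int_0^tV(B_s)ds,\qquad\bar P_t=\E P_t.
\]
This is a semigroup with $P_t^\tr=P_t$ and $|P_tf|\leq Q_t|f|$, and $u_\eps(t,x)=P_{t/\eps^2}[f(\eps\,\cdot)](x/\eps)$. The same rescaling produces $u_{hom}$ and $v_\eps$ from
\[
\G_t=e^{-\eps^2\sigma^2t/2}Q_t,\qquad\LL_t=i\eps\int_0^t\G_sV\G_{t-s}\,ds.
\]
The definition of $P_t$ and a computation in Fourier variables give
\begin{equation}\label{eq:trivial}
|(P_t-Q_t)f(x)|\leq\|f\|_{L^\infty}\E_x|e^{i\theta_t}-1|,\qquad\E\E_x\theta_t^2\leq\sigma^2\eps^2t.
\end{equation}

Fix $T\geq1$, and fix $\nu\geq2$ with $\E|V(0)|^\nu<\infty$. Until Section \ref{sec:bias}, one may take $\nu=2$. The next four lemmas are proved in the Appendix. The first three are variants of known results.

\begin{lemma}\label{lem:ros}
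Assume (M). Let $n\geq1$, and for $a\in\C_m$ let $X_a$ depend only on $V$ within distance $nm$ of $a$. For $p\geq2$,
\[
\Big\|\sum_aX_a^\circ\Big\|_p\les n^d\Big(\sum_a\|X_a\|_2^2\Big)^{1/2}+n^d\Big(\sum_a\|X_a\|_p^p\Big)^{1/p}.
\]
For $1\leq p\leq2$ the same holds without the first term on the right.
\end{lemma}

\begin{lemma}\label{lem:clt}
The field $V$ has a bounded continuous spectral density $\hat R$. In particular $\|\la h,V\ra\|_2\les\|h\|_{L^2}$. Suppose that $h_n$ are real and bounded in $L^2$, that $\sup_b\int_{b\leq x_1\leq b+1}h_n^2\to0$, and that $\E\la h_n,V\ra^2\to s^2$. Then $\la h_n,V\ra\Rightarrow N(0,s^2)$.
\end{lemma}

\begin{lemma}\label{lem:mean}
As $\eps\to0$, $\sup_{t\leq T\eps^{-2}}\|\bar P_t-\G_t\|_{\infty\to\infty}\to0$.
\end{lemma}

The last lemma says that, well before the time $\eps^{-2}$, the potential is very unlikely to affect many paths. Let
\[
Y_u(\phi)=\int|\phi(x)|\,\E_x|e^{i\theta_u}-1|\,dx.
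\]

\begin{lemma}\label{lem:crude}
For $t\geq1$, $\E\E_x|\theta_t|^\nu\les(\eps^2t)^{\nu/2}$. Suppose further that $0<\eta\leq1$, $\eps^2t\les\eta^3$, $\|\phi\|_{L^1}\leq1$ and $t\|\phi\|_{L^\infty}\les\eta$. Then for $u\leq t$ and $n\geq\nu$,
\[
\E Y_u(\phi)^n\leq C_n(\eps^2t)^{\nu/2}\eta^{n-\nu-1}.
\]
\end{lemma}

We call an event \emph{negligible at scale $m$} if its probability is at most $C_n\eps^\nu m^{-n}$ for every $n$.

\section{Proof of the main theorem}\label{sec:main}

For $p\geq2$, put
\[
\eps_p=\eps^{\min(1,\nu/p)},\qquad|g|_p=\eps\|g\|_{L^2}+\eps_p\|g\|_{L^p}.
\]
For a random operator $A$, let $[A]_p$ be the smallest constant such that
\begin{equation}\label{eq:semi}
\|\la g,Af\ra^\circ\|_r\leq[A]_p\,|g|_r\|f\|_{L^\infty},\qquad r\in\{2,p\},
\end{equation}
for all deterministic $g\in L^1\cap L^\infty$ and $f\in L^\infty$. This seminorm vanishes on deterministic operators, and $[\eps V]_2\les1$ by Lemma \ref{lem:clt}. If $H,H'$ are deterministic, then
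\begin{equation}\label{eq:ideal}
[HAH']_p\leq\max_{r\in\{2,p\}}\|H^\tr\|_{r\to r}\,[A]_p\,\|H'\|_{\infty\to\infty}.
\end{equation}

\begin{proposition}\label{prop:lin}
For $p\geq2$ and $1\leq t\leq T\eps^{-2}$,
\[
\sup_{s\leq t}[P_s]_p\les t,\qquad\sup_{s\leq t}[P_s-\LL_s]_2\leq\big(o(1)+Ct^{-c}\big)\,t,
\]
where $o(1)\to0$ as $\eps\to0$, uniformly in $t$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\la g,u_\eps(t)\ra=\la g_\eps,P_{t/\eps^2}f(\eps\,\cdot)\ra$ with $g_\eps=\eps^dg(\eps\,\cdot)$. Taking $\nu=2$,
\[
\eps^{-2}|g_\eps|_p=\eps^{\frac{d-2}2}\|g\|_{L^2}+\eps^{(d-2)(1-\frac1p)}\|g\|_{L^p}=O\big(\eps^{\frac{d-2}2}\big).
\]
So Proposition \ref{prop:lin} gives \eqref{eq:weaklin}, and shows that the rescaled fluctuation is bounded in every $L^p(\Omega)$, $p<\infty$. Next, with $h=e^{-\sigma^2t/2}\int_0^t(Q_sg)(Q_{t-s}f)\,ds\in L^2$,
\begin{equation}\label{eq:h}
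\eps^{-\frac{d-2}2}\la g,v_\eps(t)\ra=i\la\eps^{d/2}h(\eps\,\cdot),V\ra,\qquad\la g,v(t)\ra=i\sqrt{\hat R(0)}\la h,\dot W\ra.
\end{equation}
For every real $h\in L^2$, Lemma \ref{lem:clt} applies to $\eps^{d/2}h(\eps\,\cdot)$, with $s^2=\hat R(0)\|h\|_{L^2}^2$ by the continuity of $\hat R$. The Cram\'er--Wold device gives joint convergence in law. The moments converge by uniform integrability.
\end{proof}

\section{Block averaging, proof of Proposition \ref{prop:lin}}\label{sec:block}

We assume (M) until Section \ref{sec:gauss}.

\subsection{Damped semigroups}

Let $\Pi_\ell$ replace a function by its average on each cube of $\C_\ell$, and let $M_\ell=\ell^{-2}\Pi_\ell$. Let $S_\ell(t)$ be the semigroup generated by
\[
\tfrac12\Delta+i\eps V-M_\ell,
\]
defined from $P_t$ by the Dyson series in the bounded operator $M_\ell$. It is symmetric. We set $M_\infty=0$ and $S_\infty=P$. A superscript $0$ refers to the potential $0$, and a prime to a second potential $V'$. The deterministic statements below are proved for bounded potentials. They pass to almost every realization by truncation and dominated convergence in the Feynman--Kac formula.

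\begin{lemma}\label{lem:decay}
There are $c_0,c,C>0$, depending only on $d$, such that for every real potential, every $r\in[1,\infty]$ and every real $\psi$ with $|\nabla\psi|\leq c_0/\ell$,
\[
\|e^\psi S_\ell(t)e^{-\psi}\|_{r\to r}\leq Ce^{-ct/\ell^2}.
\]
\end{lemma}

\begin{proof}
This is a Combes--Thomas estimate, as in \cite{Di}. By scaling, take $\ell=1$. Poincar\'e's inequality on unit cubes gives $\frac12\|\nabla F\|_{L^2}^2+\|\Pi_1F\|_{L^2}^2\geq\|F\|_{L^2}^2$. Let $\psi$ be bounded with $|\nabla\psi|\leq2c_0$, and $F=e^\psi S_1(t)f$. The potential drops out of the energy identity, and $\|e^\psi\Pi_1e^{-\psi}-\Pi_1\|_{2\to2}\leq e^{2c_0\sqrt d}-1$. Hence, for $c_0$ small,
\[
\frac12\frac d{dt}\|F\|_{L^2}^2\leq\big(-1+2c_0^2+e^{2c_0\sqrt d}-1\big)\|F\|_{L^2}^2\leq-\frac12\|F\|_{L^2}^2.
\]
Let $|f|\leq1_b$ with $b\in\C_1$, and let $\psi$ increase to $2c_0\,\mathrm{dist}(\cdot,b)$. Insert the resulting weighted $L^2$ bound into
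\[
S_1(t)=P_sS_1(t-s)-\int_0^sP_u\Pi_1S_1(t-u)\,du,\qquad s=\min(t,1).
\]
Since $|P_uF|\leq Q_u|F|$, we get $|S_1(t)f(x)|\leq Ce^{-t/2-2c_0\mathrm{dist}(x,b)}$. Summing over $b$ proves the case $r=\infty$. Symmetry gives $r=1$, and interpolation gives the rest.
\end{proof}

We regard semigroups as operator valued functions on $[0,\infty)$, and write $I$ for the unit of time convolution. For $\ell,m$ dyadic or infinite, and $D=M_\ell-M_m$, Duhamel's formula reads
\begin{equation}\label{eq:duh}
S_m=(I+S_mD)*S_\ell=S_\ell*(I+DS_m).
\end{equation}
Using the first form for $V'$ and the second for $V$, we obtain
\begin{equation}\label{eq:two}
S_m-S_m'=(I+S_m'D)*(S_\ell-S_\ell')*(I+DS_m).
\end{equation}
Let $Z_\ell=S_\ell-S_\ell^0$. One case of \eqref{eq:two} is
\begin{equation}\label{eq:ZP}
Z_\ell=(I-S_\ell^0M_\ell)*(P-Q)*(I-M_\ell S_\ell).
\end{equation}
By Lemma \ref{lem:decay}, the norms of the outer factors are dominated by a deterministic measure in time of bounded mass. The left factor is deterministic. So \eqref{eq:trivial} gives, for every possibly random $F$ with $|F|\leq1$,
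\begin{equation}\label{eq:EZ}
\sup_x\E|Z_\ell(t)F(x)|\les\min\big(\eps\sqrt t,e^{-ct/\ell^2}\big).
\end{equation}

\subsection{Local operators}

An operator $A=A[V]$ depending on the potential is \emph{$m$-local with constant $\Lambda$} if, for all $V,V'$, all $r\in[1,\infty]$ and all $\psi$ with $|\nabla\psi|\leq c_0/m$,
\begin{align}
\|e^\psi A[V]e^{-\psi}\|_{r\to r}&\leq\Lambda,\label{eq:loc1}\\
|\la g,(A[V]-A[V'])f\ra|&\leq\Lambda\eps\|e^\psi g\|_{L^2}\|e^{-\psi}(V-V')\|_{L^2}\|f\|_{L^\infty}.\label{eq:loc2}
\end{align}
A product of two such operators is $m$-local with constant $2\Lambda_1\Lambda_2$, and $A^\circ$ is $m$-local with constant $2\Lambda$. For $k\leq m$, $\Pi_k$ is $m$-local with constant $C$. Since $S_\ell-S_\ell'=S_\ell'*i\eps(V-V')S_\ell$, Lemma \ref{lem:decay} shows that $S_\ell(t)$ and $Z_\ell(t)$ are $m$-local for $m\geq\ell$, with constant $C\ell^2e^{-ct/\ell^2}$. Likewise $P_t$ is $m$-local with constant $Cm^2$ for $t\leq m^2$.

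Let $[A]_{p,m}$ be defined as in \eqref{eq:semi}, with $g$ supported in a single cube of $\C_m$.

\begin{lemma}\label{lem:local}
Let $A$ be $m$-local with constant $\Lambda$. If $g$ is supported in a cube of $\C_m$ and $|f|\leq1$, then
\begin{equation}\label{eq:onecube}
\|\la g,(A[V]-A[0])f\ra\|_p\les\Lambda m^{d/2}\eps_p\|g\|_{L^2}.
\end{equation}
Moreover $[A]_p\les\Lambda m^d$, and for every integer $K\geq1$,
\begin{equation}\label{eq:glob}
[A]_p\les K^d[A]_{p,m}+\Lambda m^de^{-cK}.
\end{equation}
When $p=2$, only \eqref{eq:loc2} is needed.
\end{lemma}

\begin{proof}
For general $g$ and $a\in\C_m$, let $g_a=g1_a$ and $X_a=\la g_a,A[V]f\ra$. Define $X_{a,n}$ in the same way, with $V$ replaced by $V_n=V1_{\{\mathrm{dist}(\cdot,a)<nm\}}$. Take $\psi=c_0\,\mathrm{dist}(\cdot,a)/m$. By Minkowski's inequality, $\Xi=m^{-d/2}\|e^{-\psi}(V-V_n)\|_{L^2}$ satisfies $\|\Xi\|_\nu\les e^{-cn}$. Locality gives
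\[
|X_a-X_{a,n}|\leq\Lambda m^{d/2}\|g_a\|_{L^2}\min(2,\eps\Xi).
\]
Therefore, for $r\in\{2,p\}$,
\begin{equation}\label{eq:trunc}
\|X_a-X_{a,n}\|_r\les\Lambda m^{d/2}\eps_re^{-cn}\|g_a\|_{L^2}\leq\Lambda m^de^{-cn}|g_a|_r.
\end{equation}
The case $n=0$ gives \eqref{eq:onecube} and $[A]_{p,m}\les\Lambda m^d$. Now write
\[
X_a^\circ=X_{a,K}^\circ+\sum_{n\geq K}(X_{a,n+1}-X_{a,n})^\circ.
\]
Sum each term over $a$ with Lemma \ref{lem:ros}, using \eqref{eq:trunc} and $\sum_a|g_a|_r^r\leq|g|_r^r$. This proves \eqref{eq:glob}. Taking $K=1$ gives $[A]_p\les\Lambda m^d$.
\end{proof}

A block average between two operators turns their product into a sum of products of scalars. This is what allows the estimates to close in the seminorm $[\,\cdot\,]_p$.

\begin{lemma}\label{lem:prod}
Let $k\leq m$ be dyadic, $\eta\geq m^{-1}$ and $\gamma>0$. Let $A_1,A_2$ be $m$-local with constant $Cm^2$, and suppose that $A_2[0]=0$ or $\E A_2=0$. Assume that $\|\E A_1\|_{\infty\to\infty}\les\eta$, and that the event $\{k^{-d}|\la1_b,A_2f\ra|>C\eta\}$ is negligible at scale $m$, uniformly in $b\in\C_k$ and deterministic $|f|\leq1$. Then
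\[
[A_1\Pi_kA_2]_p\les m^{2d\gamma}(m/k)^{2d}\,\eta\,\big(1+[A_1]_p+[A_2]_p\big).
\]
\end{lemma}

\begin{proof}
Let $g$ be supported in $a\in\C_m$, and let $r\in\{2,p\}$. Then
\[
\la g,A_1\Pi_kA_2f\ra=\sum_{b\in\C_k}\alpha_b\beta_b,\qquad\alpha_b=\la g,A_11_b\ra,\quad\beta_b=k^{-d}\la1_b,A_2f\ra.
\]
By H\"older's inequality, $\eps_r\|g\|_{L^1}\leq m^d|g|_r$ and $\|g\|_{L^1}|k^{-d}1_b|_r\leq(m/k)^d|g|_r$. By \eqref{eq:loc1}, $|\alpha_b|\les m^2e^{-c_0\mathrm{dist}(a,b)/m}\|g\|_{L^1}$. By \eqref{eq:onecube}, $\|\beta_b\|_r\les m^C\eps_r$. So the cubes with $\mathrm{dist}(a,b)>m^{1+\gamma}$ contribute at most $Cm^{-1}|g|_r$ in $L^r(\Omega)$.

There are $O(m^{d\gamma}(m/k)^d)$ other cubes. For each of them,
\[
\|(\alpha_b\beta_b)^\circ\|_r\leq2\|\alpha_b^\circ\beta_b\|_r+|\E\alpha_b|\,\|\beta_b^\circ\|_r
\les\big(\eta[A_1]_p+m^{-1}+\eta(m/k)^d[A_2]_p\big)|g|_r.
\]
The term $m^{-1}$ accounts for the negligible event, on which we used $|\alpha_b^\circ\beta_b|\les m^4\|g\|_{L^1}$. This bounds $[A_1\Pi_kA_2]_{p,m}$. Apply \eqref{eq:glob} with $K=\lceil m^\gamma\rceil$.
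\end{proof}

\subsection{Induction on scales}

For an operator valued function of time, define
\[
\nn A_{p,\ell}=\ell^{-2}\sup_{t\geq0}[A(t)]_p+\ell^{-4}\int_0^\infty[A(t)]_p\,dt.
\]
Let $Z_\ell^\lin=S_\ell^0*i\eps VS_\ell^0$ be the part of $Z_\ell$ that is linear in $V$.

\begin{proposition}\label{prop:flow}
Let $0<\delta\leq\frac12$ and $p\geq2$. Uniformly in dyadic $\ell\leq\eps^{\delta-1}$,
\[
\nn{Z_\ell}_{p,\ell}\les1,\qquad\nn{Z_\ell-Z_\ell^\lin}_{2,\ell}\to0\quad\text{as }\eps\to0.
\]
\end{proposition}

\begin{proof}
Write $z_\ell=\nn{Z_\ell}_{p,\ell}$.

\emph{Step 1: a fixed scale.} In this step constants may depend on $\ell$. Lemma \ref{lem:local} gives $z_\ell\leq C_\ell$. Splitting according to whether $|V(y)|\leq\eps^{-1/4}$, and using \eqref{eq:EZ} and Lemma \ref{lem:decay}, we find for $|f|\leq1$
\[
\E|V(y)Z_\ell(s)f(y)|^2\les e^{-cs}\big(\eps^{1/2}+\E\{V(0)^2;|V(0)|>\eps^{-1/4}\}\big)=o(1)e^{-cs}.
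\]
Since $Z_\ell-Z_\ell^\lin=S_\ell^0*i\eps VZ_\ell$, the Cauchy--Schwarz inequality with the weight of Lemma \ref{lem:decay} gives $[Z_\ell(t)-Z_\ell^\lin(t)]_{2,\ell}\leq o(1)e^{-ct}$. The operator $Z_\ell^\lin(t)$ satisfies \eqref{eq:loc2} with $\Lambda=Ce^{-ct}$. So by \eqref{eq:glob},
\[
[Z_\ell(t)-Z_\ell^\lin(t)]_2\les(K^do(1)+e^{-cK})e^{-ct}.
\]
Letting $\eps\to0$ and then $K\to\infty$ proves both claims for fixed $\ell$.

\emph{Step 2: the recursion.} For $\ell\leq m$ let $J_{m,\ell}=I+S_m^0(M_\ell-M_m)$. By \eqref{eq:duh}, $J_{m,\ell}*S_\ell^0=S_m^0$, and hence $J_{m,k}*J_{k,\ell}=J_{m,\ell}$. Taking $V'=0$ in \eqref{eq:two} gives
\[
Z_{2\ell}=J_{2\ell,\ell}*Z_\ell*J_{2\ell,\ell}^\tr+J_{2\ell,\ell}*N_\ell,\qquad N_\ell=Z_\ell*(M_\ell-M_{2\ell})Z_{2\ell}.
\]
Iterating from a scale $\ell_0$, with the sum over dyadic $\ell$,
\begin{equation}\label{eq:iter}
Z_m=J_{m,\ell_0}*Z_{\ell_0}*J_{m,\ell_0}^\tr+\sum_{\ell_0\leq\ell<m}J_{m,\ell}*N_\ell*J_{m,2\ell}^\tr.
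\end{equation}
The same identity without the sum holds for $Z^\lin$. On every $L^r$, $(J_{m,\ell}-I)(t)$ has norm at most $C\ell^{-2}e^{-ct/m^2}$. Let $\tilde A=J_{m,\ell}*A*J_{m,\ell'}^\tr$ with $\ell\leq\ell'\leq m$. By \eqref{eq:ideal},
\[
\int[\tilde A]_p\les\frac{m^4}{\ell^4}\int[A]_p,\qquad\sup[\tilde A]_p\les\sup[A]_p+\frac{m^2}{\ell^4}\int[A]_p.
\]
Thus, with a constant independent of both scales,
\begin{equation}\label{eq:prop}
\nn{\tilde A}_{p,m}\les\nn A_{p,\ell}.
\end{equation}

\emph{Step 3: the quadratic term.} We claim that for $\ell\leq\eps^{\delta-1}$,
\begin{equation}\label{eq:N}
\nn{N_\ell}_{p,\ell}\les\ell^{-\delta/8}(1+z_\ell+z_{2\ell}).
\end{equation}
Put $\gamma=\delta/(16(d+1))$, and note that $\eps\ell\leq\ell^{-\delta}$. Let $k\in\{\ell,2\ell\}$ and $s,t\leq\ell^{2+\gamma}$. By \eqref{eq:EZ}, $\|\E Z_\ell(t)\|_{\infty\to\infty}\les\ell^{-\delta/2}$.

Let $\beta=k^{-d}\la1_b,Z_{2\ell}(s)f\ra$, with $b\in\C_k$ and $|f|\leq1$. By \eqref{eq:ZP}, $|\beta|$ is at most an integral of variables $Y_u(\phi)$ against a deterministic measure of bounded mass. Here $u\leq s$, and $\phi$ is deterministic with $\|\phi\|_{L^1}\leq1$ and $\|\phi\|_{L^\infty}\leq\ell^{-d}$. Since $d\geq3$, Lemma \ref{lem:crude} applies with time $\ell^{2+\gamma}$ and $\eta=\ell^{-\delta/2}$. It gives $\E|\beta|^n\leq C_n\eps^\nu\ell^{C-n\delta/2}$, with $C$ independent of $n$. So $\{|\beta|>\ell^{-\delta/4}\}$ is negligible at scale $2\ell$, and Lemma \ref{lem:prod} yields
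\[
[Z_\ell(t)\Pi_kZ_{2\ell}(s)]_p\les\ell^{2+2d\gamma-\delta/4}(1+z_\ell+z_{2\ell}).
\]
If $s$ or $t$ exceeds $\ell^{2+\gamma}$, we use instead the bound $C\ell^Ce^{-c(s+t)/\ell^2}$ from Lemma \ref{lem:local}. Integrating in time gives \eqref{eq:N}, since $(2d+2)\gamma=\delta/8$.

\emph{Step 4: conclusion.} By \eqref{eq:iter}--\eqref{eq:N}, for $\ell_0\leq m\leq\eps^{\delta-1}$,
\[
z_m\leq Cz_{\ell_0}+C\ell_0^{-\delta/8}\Big(1+\max_{\ell_0\leq\ell\leq m}z_\ell\Big).
\]
Fix $\ell_0$ so large that the maximum can be absorbed. With Step 1 this gives $z_m\les1$. Then, for every $\ell_0\leq m$,
\[
\nn{Z_m-Z_m^\lin}_{2,m}\les\nn{Z_{\ell_0}-Z_{\ell_0}^\lin}_{2,\ell_0}+\ell_0^{-\delta/8}.
\]
Let $\eps\to0$, using Step 1 at the scales up to $\ell_0$, and then let $\ell_0\to\infty$.
\end{proof}

\subsection{Removing the damping}

On the time scale $\eps^{-2}$, $P$ is no longer close to $Q$, so we now expand around $\bar P$. Fix $p$, and take $\delta>0$ small in terms of $d$ and $p$. Given $t\in[1,T\eps^{-2}]$, let $\ell$ be the largest dyadic number not exceeding $\max(1,(t/T)^{(1-\delta)/2})$. Then
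\[
\ell\leq\eps^{\delta-1},\qquad1\leq t/\ell^2\les t^\delta.
\]
Write $S=S_\ell$, $M=M_\ell$ and $\bar J=I+\bar PM$, and restrict time to $[0,t]$. Let $\pi=\sup_{s\leq t}[P_s]_p$. By Lemma \ref{lem:local}, $\pi\les t^C$.

Use \eqref{eq:two} with $m=\infty$ and $V'$ an independent copy of $V$, and average over $V'$. This gives
\begin{equation}\label{eq:last}
P^\circ=(\bar J*S^\circ-\Gamma)*(I+MP),\qquad\Gamma=\E\{P^\circ M*S^\circ\}.
\end{equation}
Hence, up to a deterministic term,
\begin{equation}\label{eq:last2}
P-\bar J*Z_\ell*\bar J^\tr=\bar J*S^\circ*MP^\circ-\Gamma*MP^\circ.
\end{equation}
We show that the right side is of lower order.

Since $|P_u^\circ F|\leq2Q_u|F|$, Proposition \ref{prop:flow} and Lemma \ref{lem:decay} give
\begin{equation}\label{eq:Gamma}
\|\Gamma(s)\|_{\infty\to\infty}\les\ell^{-2}\eps\ell^{-d/2}\int_0^\infty[Z_\ell(u)]_2\,du\les\ell^{-1/2},\qquad\|\Gamma(s)\|_{1\to1}\les1.
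\end{equation}
By interpolation and \eqref{eq:ideal}, $[\Gamma*MP^\circ(s)]_p\les t^\delta\ell^{-1/(2p)}\pi$.

Next let $\beta=\ell^{-d}\la1_b,P_s^\circ f\ra$, with $b\in\C_\ell$ and $|f|\leq1$. In \eqref{eq:last}, the term containing $\Gamma$ contributes at most $Ct^\delta\ell^{-1/2}$ to $|\beta|$. For the other term we use that $|P_uf|\leq1$ and that $\bar P_u$ contracts $L^1$. It is bounded by an integral, against a deterministic measure in $(a,u)$ of mass $O(t^\delta)$, of
\[
\ell^{-d}|\la1_a,S^\circ(u)f\ra|+\ell^{-d-2}\sum_{a'\in\C_\ell}\int_0^\infty|\la1_a,S^\circ(u')1_{a'}\ra|\,du',\qquad a\in\C_\ell.
\]
By Lemma \ref{lem:decay}, the cubes $a'$ farther than $\ell^{1+\delta}$ from $a$ contribute at most $C\ell^{-1}$, for every realization. There remain $O(\ell^{d\delta})$ terms. Apply Proposition \ref{prop:flow} with a large exponent $n$. Since $\eps\leq\ell^{-1}$, each term has $L^n(\Omega)$ norm at most
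\[
C_n\big(\eps\ell^{2-d/2}+\eps^{\nu/n}\ell^{2-d+d/n}\big)\leq C_n\eps^{\nu/n}\ell^{-2/5}.
\]
For $\delta$ small, Markov's inequality shows that $\{|\beta|>C\ell^{-1/4}\}$ is negligible at scale $\ell$, and therefore at scale $\sqrt t$. Lemma \ref{lem:prod} applies to $A_1=S^\circ(u)$ and $A_2=P_s^\circ$, with $k=\ell$, $t\leq m^2<4t$ and $\gamma=\delta$. After integration in time,
\[
[\bar J*S^\circ*MP^\circ(s)]_p\les t^{C(d)\delta}\ell^{-1/4}(t+\pi).
\]
For $\delta$ small, \eqref{eq:last2} now gives
\begin{equation}\label{eq:last3}
\sup_{s\leq t}[P_s-\bar J*Z_\ell*\bar J^\tr(s)]_p\les t^{-c}(t+\pi).
\end{equation}
Since $\bar P$ contracts every $L^r$, any $A$ satisfies
\begin{equation}\label{eq:last4}
[\bar J*A*\bar J^\tr(s)]_p\leq\sup[A]_p+(2\ell^{-2}+t\ell^{-4})\int[A]_p\les t\,\nn A_{p,\ell}.
\end{equation}
Thus $\pi\les t+t^{-c}\pi$. Together with $\pi\les t^C$ for bounded $t$, this proves $\pi\les t$.

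It remains to identify the linear part. By \eqref{eq:last4} and Proposition \ref{prop:flow}, replacing $Z_\ell$ by $Z_\ell^\lin$ in \eqref{eq:last3} costs $o(1)t$ when $p=2$. We have
\[
\bar J*Z_\ell^\lin*\bar J^\tr=H^\tr*i\eps VH,\qquad H=S_\ell^0*\bar J^\tr,
\]
and $H(s)$ is uniformly bounded on every $L^r$. By \eqref{eq:duh}, $\bar P-H=\E\{Z_\ell*(I+MP)\}$. The geometric mean of the two bounds in \eqref{eq:EZ} gives
\[
\|\bar P_s-H(s)\|_{\infty\to\infty}\les(\eps\ell)^{1/2}\leq\eps^{\delta/2}.
\]
By Lemma \ref{lem:mean} and interpolation, $H(s)-\G_s\to0$ in operator norm on $L^\infty$ and $L^2$, uniformly in $s$ and $t$. Then \eqref{eq:ideal} gives $[H^\tr*i\eps VH(s)-\LL_s]_2\leq o(1)t$. This proves Proposition \ref{prop:lin} in case (M).

\subsection{Gaussian case}\label{sec:gauss}

The derivative of $F=\la g,P_sf\ra$ with respect to the potential is
\[
\partial F(y)=i\eps\int_0^s(P_ug)(y)\,(P_{s-u}f)(y)\,du.
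\]
Since $\hat R$ is bounded, the Gaussian Poincar\'e inequality in $L^p$ gives
\[
\|F^\circ\|_p\les\big\|\|\partial F\|_{L^2}\big\|_p\leq\eps s\|g\|_{L^2}\|f\|_{L^\infty}.
\]
This is the first bound of Proposition \ref{prop:lin}.

Let $\omega_\eps$ be the supremum of $\|(P_u-\G_u)f(x)\|_2$ over $u\leq T\eps^{-2}$, $x\in\R^d$ and $|f|\leq1$. Put $h=\eps^{-3/2}$. For $u\geq h$, \eqref{eq:trivial} and the first bound give
\[
\|P_u^\circ f(x)\|_2\les\eps\sqrt h+\|Q_hP_{u-h}^\circ f(x)\|_2\les\eps\sqrt h+\eps^{-1}h^{-d/4}\to0.
\]
For $u<h$, \eqref{eq:trivial} suffices. With Lemma \ref{lem:mean}, we get $\omega_\eps\to0$. By stationarity and Plancherel's identity,
\[
\E\|(P_u-\G_u)g\|_{L^2}^2=(2\pi)^{-d}\int|\hat g(k)|^2\,\|(P_u-\G_u)[e^{ik\cdot}](0)\|_2^2\,dk\leq\omega_\eps^2\|g\|_{L^2}^2.
\]
The derivative of $\la g,\LL_sf\ra$ is given by the formula for $\partial F$ with $\G$ in place of $P$. So Poincar\'e's inequality yields $[P_s-\LL_s]_2\les\omega_\eps s$. \qed

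\section{Pointwise fluctuations, proof of Theorem \ref{thm:point}}\label{sec:point}

We first extend the smallness of $P-Q$ up to the macroscopic time scale.

\begin{lemma}\label{lem:small}
For $1\leq s\leq T\eps^{-2}$, $p\geq2$ and every random function $F$ with $|F|\leq2$,
\[
\|Q_s(P_s-Q_s)F(0)\|_p\les\big(s^{-c}+(\eps^2s)^{1/4}\big)\sup_y\|F(y)\|_p+\eps_ps^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\phi=(P_s-Q_s)q_s$, so that $|\phi|\leq2q_{2s}$. The variable to be estimated is $\la\phi,F\ra$, and $|\la\phi,F\ra|^2\leq2\|\phi\|_{L^1}Q_{2s}|F|^2(0)$. It suffices to show that $\|\phi\|_{L^1}\les s^{-c}+\eps\sqrt s$ outside an event negligible at scale $s$. With $u=s^{1-\gamma}$ and $\gamma=\gamma(d)>0$ small, write
\[
\phi=(P_u-Q_u)P_{s-u}q_s+Q_u(\bar P_{s-u}-Q_{s-u})q_s+Q_uP_{s-u}^\circ q_s.
\]
The first term has $L^1$ norm at most $Y_u(q_{2s-u})$. By Lemma \ref{lem:crude} with $\eta=s^{-\gamma/3}$, this is at most $s^{-\gamma/6}$ outside a negligible event. The second has $L^1$ norm at most $\sigma\eps\sqrt s$, by \eqref{eq:trivial}.

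The third term is bounded by $2q_{2s}$, so the region $|y|>s^{1/2+\gamma}$ contributes $O(s^{-1})$. By Proposition \ref{prop:lin} and $\eps\les s^{-1/2}$, the contribution of the remaining ball has $L^n(\Omega)$ norm at most
\[
C_ns^{1+d\gamma}|q_u|_n\leq C_ns^{1+d\gamma}\big(\eps u^{-d/4}+\eps^{\nu/n}u^{-\frac d2(1-\frac1n)}\big)\leq C_n\eps^{\nu/n}s^{-1/8}
\]
for all large $n$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Linearization for plane waves}

Let $f(x)=e^{i\xi\cdot x}$, which becomes $e_\xi(x)=e^{i\eps\xi\cdot x}$ in microscopic variables. Put $U_t=P_te_\xi$ and $w_t=U_t^\circ$. The field $U_t/e_\xi$ is stationary, so it suffices to work at the origin. We have $\E U_t=\chi(t)e_\xi$ and $\G_te_\xi=\chi_0(t)e_\xi$ for scalars $\chi,\chi_0$ of modulus at most one. By Lemma \ref{lem:mean}, $\chi-\chi_0\to0$ uniformly on $[0,T\eps^{-2}]$. Let
\[
m_p=\sup_{t\leq T\eps^{-2}}\|w_t(0)\|_p.
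\]

For times $s_j=2^js_0$ with $s_N\leq t$, the semigroup property gives the telescoping identity
\begin{equation}\label{eq:tele}
U_t=(P_{s_0}-Q_{s_0})U_{t-s_0}+\sum_{j<N}Q_{s_j}(P_{s_j}-Q_{s_j})U_{t-2s_j}+Q_{s_N}U_{t-s_N}.
\end{equation}
Fix $h\geq1$ and $\vartheta\in(0,1)$, and let $\eps$ be small. Take $s_N=\min(t,\vartheta\eps^{-2})$, with $N\geq0$ minimal such that $s_0<2h$. Centering \eqref{eq:tele} gives $w_t(0)=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\big((P_{s_0}-Q_{s_0})U_{t-s_0}(0)\big)^\circ,&I_2&=\sum_{j<N}\chi(t-2s_j)\,Q_{s_j}P_{s_j}^\circ e_\xi(0),\\
I_3&=Q_{s_N}P_{t-s_N}^\circ e_\xi(0),&I_4&=\sum_{j<N}\big(Q_{s_j}(P_{s_j}-Q_{s_j})w_{t-2s_j}(0)\big)^\circ.
\end{align*}
By \eqref{eq:trivial}, $\|I_1\|_p\leq C_h\eps_p$. The term $I_3$ vanishes unless $s_N=\vartheta\eps^{-2}$. By Lemma \ref{lem:small},
\begin{equation}\label{eq:I4}
\|I_4\|_p\les(h^{-c}+\vartheta^{1/4})m_p+\eps_ph^{-1}.
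\end{equation}
Choose $h$ and $\vartheta$ so that $m_p$ can be absorbed, and bound $I_2,I_3$ by Proposition \ref{prop:lin}. Uniformly in $\xi$,
\begin{equation}\label{eq:mp}
m_p\les\sum_{s\leq\eps^{-2},\ s\text{ dyadic}}\big(\eps s^{1-\frac d4}+\eps_ps^{1-\frac d2(1-\frac1p)}\big).
\end{equation}

For $p=2$ we can use the near orthogonality of different scales, which matters in $d=4$. Let $A_j$ be centered operators with $[A_j]_2\leq\lambda s_j$, such that the fields $X_j/e_\xi$ are jointly stationary, where $X_j=A_je_\xi$. Then $\E\{X_j(x)\overline{X_k(y)}\}$ depends only on $x-y$. So the covariance of $Q_{s_j}X_j(0)$ and $Q_{s_k}X_k(0)$ does not change if both heat semigroups are taken at time $(s_j+s_k)/2$. By the Cauchy--Schwarz inequality and \eqref{eq:semi},
\begin{equation}\label{eq:orth}
\Big\|\sum_{j<N}Q_{s_j}X_j(0)\Big\|_2^2\les\lambda^2\eps^2\sum_{j,k<N}\frac{s_js_k}{(s_j+s_k)^{d/2}}\les\lambda^2\eps^2\sum_{j<N}s_j^{2-d/2}\les\lambda^2\kappa^2.
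\end{equation}
Using this for $I_2$, we obtain $m_2\les\kappa$, uniformly in $\xi$.

Now let $h$ and $\vartheta$ be arbitrary again. Splitting the time integral in $\LL_t$ gives
\[
\LL_te_\xi=\chi_0(t-s_0)\LL_{s_0}e_\xi+\sum_{j<N}\chi_0(t-2s_j)\G_{s_j}\LL_{s_j}e_\xi+\G_{s_N}\LL_{t-s_N}e_\xi.
\]
Call the values of these three terms at the origin $I_1',I_2',I_3'$.

The variable $\eps^{-1}|e^{i\theta_{s_0}}-1|$ is dominated by $\int_0^{2h}|V(B_s)|ds$, which is square integrable. Also $U_{t-s_0}(B_{s_0})-\chi_0(t-s_0)\to0$ boundedly in probability. Hence $\eps^{-1}I_1$ and $\eps^{-1}I_1'$ both differ from $i\chi_0(t-s_0)\E_0\int_0^{s_0}V(B_s)ds$ by $o(1)$ in $L^2(\Omega)$. Thus $\|I_1-I_1'\|_2=o(\eps)$.

Since $\G_{s_j}=(1+O(\vartheta))Q_{s_j}$, Proposition \ref{prop:lin} and \eqref{eq:orth} give
\[
\|I_2-I_2'\|_2\les(o(1)+h^{-c}+\vartheta)\kappa,\qquad\|I_3-I_3'\|_2\les(o(1)+\vartheta)\vartheta^{-d/4}\eps^{\frac{d-2}2}.
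\]
The last expression is $(o(1)+\vartheta^{1/4})\kappa$ if $d=3$, and $o(\kappa)$ if $d\geq4$. With \eqref{eq:I4},
\[
\limsup_{\eps\to0}\kappa^{-1}\|w_t(0)-\LL_te_\xi(0)\|_2\les h^{-c}+\vartheta^{1/4}.
\]
Letting $h\to\infty$ and $\vartheta\to0$ proves \eqref{eq:pointlin} for plane waves.

\subsection{Superposition and limit laws}

In the spectral representation of $V$, the variable $\LL_te_\xi(0)$ has the multiplier
\begin{equation}\label{eq:mult}
\Theta_t(k)=i\eps\chi_0(t)\int_0^te^{-s(|k|^2/2+\eps k\cdot\xi)}ds,\qquad|\Theta_t(k)|\leq\eps\min\big(t,2|k+\eps\xi|^{-2}\big).
\end{equation}
Since $\hat R\in L^1\cap L^\infty$, we have $\|\LL_te_\xi(0)\|_2\les\kappa$ uniformly in $\xi$. Minkowski's inequality and dominated convergence with respect to $|\mu|$ give \eqref{eq:pointlin} in general.

If $d=3$, the function $h$ in \eqref{eq:h} belongs to $L^2$ also for $g=\delta_x$, because $\|q_s\|_{L^2}=Cs^{-3/4}$. So the argument of Section \ref{sec:main} gives the finite dimensional distributions.

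Let $d\geq4$, and fix $\xi$ and $\eps^2t>0$. For $K$ large and $|k|\geq K\eps$,
\[
\Theta_t(k)=i\eps\chi_0(t)\big(\eps^2+\tfrac12|k|^2\big)^{-1}(1+O(K^{-1})).
\]
The region $|k|\leq K\eps$ contributes $O_K(\eps^{(d-2)/2})=o(\kappa)$ to the norms of both $\LL_te_\xi(0)$ and $\eps\Phi_{\eps^2}(0)$. Hence $\LL_te_\xi(0)=i\eps\chi_0(t)\Phi_{\eps^2}(0)+o(\kappa)$ in $L^2(\Omega)$, and we superpose as before.

For $d\geq5$, the limit law follows from stationarity and $\Phi_\lambda\to\Phi$. For $d=4$,
\[
\E\Phi_{\eps^2}(0)^2=\frac1{(2\pi)^4}\int\frac{\hat R(k)\,dk}{(\eps^2+|k|^2/2)^2}=\Big(\frac{\hat R(0)}{2\pi^2}+o(1)\Big)|\log\eps|.
\]
The unit ball contributes $O(1)$ to $\la G_{\eps^2},V\ra$ in $L^2(\Omega)$. Since $G_{\eps^2}(x)\les|x|^{-2}$, Lemma \ref{lem:clt} applies to $|\log\eps|^{-1/2}G_{\eps^2}1_{|x|>1}$. \qed

\section{Deterministic error, proof of Theorem \ref{thm:bias}}\label{sec:bias}

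\subsection{A truncated corrector}

In case (M), let $\nu=\nu_d$ and $V^>=(V1_{|V|>1/\eps})^\circ$. In case (G), let $\nu=4$ and $V^>=0$. Let $p=\nu/(\nu-2)$, the exponent conjugate to $\nu/2$. Put
\[
V^<=V-V^>,\qquad\varphi=G_{\eps^2}\star V^<.
\]
Fields written without an argument are evaluated at the origin. In every dimension, $\nabla\Phi$ denotes $\lim_{\lambda\to0}\nabla\Phi_\lambda$. We claim that
\begin{equation}\label{eq:facts}
\|\eps\varphi\|_p\les\kappa,\quad\|\nabla\varphi-\nabla\Phi\|_\nu\to0,\quad\|V^>\|_{\nu/2}=o(\eps),\quad\E|\nabla\varphi|^2=\sigma^2+o(\kappa).
\end{equation}
The spectral representation gives $\|\eps\Phi_{\eps^2}\|_2\les\kappa$, the convergence of $\nabla\Phi_\lambda$ in $L^2(\Omega)$, and $\E|\nabla\Phi_{\eps^2}|^2=\sigma^2+O(\kappa^2)$. This settles case (G).

In case (M), we have $\eps\|V^<\|_p\les\eps^{\nu-2}\les\kappa$, and $\|V^>\|_r=o(\eps^{\nu/r-1})$ for $1\leq r\leq\nu$. The latter includes the third claim. Apply Lemma \ref{lem:ros} on unit cubes, with $G_\lambda\les|x|^{2-d}$ and $|\nabla G_\lambda|\les|x|^{1-d}$. The first claim follows because $(d-2)p>d$. The second follows by dominated convergence, because $2(d-1)>d$. For the fourth, let $\nu'=\nu/(\nu-1)$. Since $(d-1)\nu'>d$,
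\[
\big|\E|\nabla\Phi_{\eps^2}|^2-\E|\nabla\varphi|^2\big|\les\|\nabla G_{\eps^2}\star V^>\|_{\nu'}\les\|V^>\|_{\nu'}=o(\eps^{\nu-2}).
\]
Lemma \ref{lem:ros} also gives $\eps\|\varphi-\Phi_{\eps^2}\|_2\les\kappa\|V^>\|_2=o(\kappa)$.

Take $f=e^{i\xi\cdot x}$, with the notation of Section \ref{sec:point}. The Kipnis--Varadhan decomposition \cite{KV,GB16} for $V^<$ is
\[
\theta_t+\eps\varphi(B_t)=\eps\varphi(0)+\eps\int_0^t(\eps^2\varphi+V^>)(B_s)\,ds+\eps\int_0^t\nabla\varphi(B_s)\cdot dB_s.
\]
By time reversal, $\E\E_0\{e^{i\theta_t-i\eps\xi\cdot B_t}X(B_t)\}=\E\{XU_t\}$ for every integrable field $X$ jointly stationary with $V$. Apply It\^o's formula to $\exp(i\theta_t+i\eps\varphi(B_t)-i\eps\xi\cdot B_t)$. With $t=\tau/\eps^2$, the function $y(\tau)=\E\{e^{i\eps\varphi}U_t\}$ satisfies
\begin{equation}\label{eq:ode}
y'(\tau)=-\tfrac12\big(|\xi|^2+\E|\nabla\varphi|^2\big)y(\tau)+\mathcal E(\tau),\qquad\mathcal E(\tau)=\E\big\{\zeta_\eps\big((e^{i\eps\varphi}-1)U_t+w_t\big)\big\},
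\end{equation}
where
\[
\zeta_\eps=\xi\cdot\nabla\varphi-\tfrac12(|\nabla\varphi|^2)^\circ+i\eps\varphi+i\eps^{-1}V^>.
\]
We used $\E\zeta_\eps=0$. By \eqref{eq:facts}, $\zeta_\eps\to\zeta:=\xi\cdot\nabla\Phi-\frac12(|\nabla\Phi|^2)^\circ$ in $L^{\nu/2}(\Omega)$. Since $\E\varphi=0$ and $m_2\les\kappa$, we also have $y(\tau)=\chi(t)+O(\kappa^2)$, uniformly in $\xi$.

\subsection{Analysis of the source term}

\begin{lemma}\label{lem:source}
For $\tau\leq T$, $|\mathcal E(\tau)|\les(1+|\xi|)\kappa$. For fixed $\tau>0$ and $\xi$, $\mathcal E(\tau)/\kappa$ tends to $0$ if $d=3,4$, and to $-ie^{-(|\xi|^2+\sigma^2)\tau/2}\E\{\Phi|\nabla\Phi|^2\}$ if $d\geq5$.
\end{lemma}

\begin{proof}
The variable $(e^{i\eps\varphi}-1)U_t/\kappa$ is bounded in $L^p(\Omega)$, and differs from $i\chi_0(t)\eps\Phi_{\eps^2}/\kappa$ by $o(1)$ in $L^1(\Omega)$. The variable $w_t/\kappa$ differs from $\LL_te_\xi/\kappa$ by $o(1)$ in $L^2(\Omega)$. By \eqref{eq:mp} and $m_2\les\kappa$, it is bounded in $L^p(\Omega)$, except possibly when $d=4$ in case (M).

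If $d\geq5$, both variables converge weakly in $L^p(\Omega)$ to $i\chi_0(t)\Phi$. Since $\E\{\Phi\nabla\Phi\}=0$, we have $2\E\{\zeta\Phi\}=-\E\{\Phi|\nabla\Phi|^2\}$, and the lemma follows. If $d=3,4$, the multipliers of $\eps\Phi_{\eps^2}/\kappa$ and $\LL_te_\xi/\kappa$ are bounded in $L^2(\hat R\,dk)$ and tend to zero for $k\neq0$, by \eqref{eq:mult}. So the weak limits vanish.

It remains to estimate $\E\{\zeta_\eps w_t\}$ when $d=4$ and $\nu=p=3$. Here \eqref{eq:mp} gives only $m_3\les\eps|\log\eps|$. Restricting $\nabla G_{\eps^2}$ to a ball of radius $m$ changes $\nabla\varphi$ by $O(m^{-1})$ in $L^3(\Omega)$, by Lemma \ref{lem:ros}. After this change, $\zeta_\eps-i\eps\varphi$ depends only on $V$ within distance $m$. Apply Lemma \ref{lem:ros} on $\C_m$ with exponent $3/2$, and take $m$ comparable to $s^{2/7}$. For $1\leq s\leq|\log\eps|^2$,
\[
\Big\|\int q_s(z)e_\xi(z)\zeta_\eps(-z)\,dz\Big\|_{3/2}\les(1+|\xi|)\big(m^{-1}+(m^4s^{-2})^{1/3}+\kappa\big)\les(1+|\xi|)s^{-2/7}.
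\]
Hence $|\E\{\zeta_\eps\,Q_sX\}|\les(1+|\xi|)s^{-2/7}\|X\|_3$ whenever $X/e_\xi$ is jointly stationary with $V$. By Lemma \ref{lem:crude}, $\|(P_s-Q_s)U_u\|_3\les\eps\sqrt s$. Use \eqref{eq:tele} with $s_N=\min(t,|\log\eps|^2)$ and $N$ minimal such that $s_0<2$. In its last term we may replace $U$ by $w$, since $\E\zeta_\eps=0$. We obtain
\[
|\E\{\zeta_\eps w_t\}|\les(1+|\xi|)\Big(\eps+\eps\sum_{j<N}s_j^{3/14}+|\log\eps|^{-4/7}m_3\Big)\les(1+|\xi|)\,\eps|\log\eps|^{3/7}.
\]
This is $(1+|\xi|)\,o(\kappa)$.
\end{proof}

Now solve \eqref{eq:ode} by variation of constants, using \eqref{eq:facts} and Lemma \ref{lem:source}. Then $(\chi(t)-\chi_0(t))/\kappa$ tends to $0$ if $d=3,4$, and to $-i\tau\chi_0(t)\E\{\Phi|\nabla\Phi|^2\}$ if $d\geq5$. It is bounded uniformly in $\xi$, because $(1+|\xi|)\int_0^\tau e^{-|\xi|^2s/2}ds\les1$. Integrating against $e^{i\xi\cdot x}\mu(d\xi)$ proves the first part of Theorem \ref{thm:bias}, uniformly in $x$.

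\subsection{Optimality of the exponents}

Given $\nu\in[2,\nu_d)$, choose $\alpha\in(\nu,\nu_d)$. Let $(x_j,a_j)$ be a Poisson process on $\R^d\times\R$ with intensity $dx\otimes|a|^{-1-\alpha}1_{|a|>1}da$, and put
\[
V(x)=\sum_ja_j1_{[0,1]^d}(x-x_j).
\]
This field is centered, has finite range of dependence, and has $\nu$ moments. Let $\tilde u_\eps$ be the solution for the Gaussian potential with the same covariance. It has the same $u_{hom}$, and $\E\tilde u_\eps-u_{hom}=O(\kappa)$ by the first part.

Take $f=1$, and let $n=t/\eps^2$ and $L(z)=\int_0^n1_{[0,1]^d}(B_s-z)ds$. Given $B$, the variance of $\theta_n$ is $\Sigma=C_\alpha\eps^2\int L^2$. The exponential formula for Poisson processes gives
\[
\E u_\eps(t,x)-\E\tilde u_\eps(t,x)=\E_0\Big\{e^{-\Sigma/2}\Big(e^{\int D(\eps L(z))dz}-1\Big)\Big\},
\]
where $D(s)=\int_{|a|>1}(\cos as-1+\frac12a^2s^2)|a|^{-1-\alpha}da$. The function $D$ is nondecreasing on $[0,\infty)$, and $D(s)\geq cs^\alpha$ on $[0,1]$.

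We have $\int L=n$, while $\int L^2$ and $|\{L>0\}|$ have expectation $O(n)$. With probability at least $\frac12$, both are at most $Cn$. On this event $\Sigma\les1$ and $\int L1_{\{L\geq1/(2C)\}}\geq n/2$. The Cauchy--Schwarz inequality then gives $|\{L\geq1/(2C)\}|\geq n/(4C)$. Hence
\[
\E u_\eps(t,x)-\E\tilde u_\eps(t,x)\geq c\,\eps^{\alpha-2}.
\]
Since $\alpha<\nu_d$, we have $\eps^{\alpha-2}/\kappa\to\infty$. By Theorem \ref{thm:point}, $(u_\eps-\E u_\eps)/\kappa$ is tight. This proves the second part. \qed

\appendix
\section{Technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:ros}]
We use the following case of \cite[Theorem 2.1]{UP}. Let $p\geq2$ and $\rho_0<1$. Let $X_1,\dots,X_N$ be centered, and suppose that the maximal correlation between any two disjoint subfamilies is at most $\rho_0$. Then
\[
\E\Big|\sum X_j\Big|^p\leq C(p,\rho_0)\Big\{\Big(\sum\E X_j^2\Big)^{p/2}+\sum\E|X_j|^p\Big\}.
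\]
Choose $r_0$ with $\rho(r_0)\leq\frac12$. Split $\C_m$ into $O(n^d)$ classes, within each of which the $nm$-neighborhoods are at mutual distance at least $r_0$. Applying the inequality to the real and imaginary parts in each class proves the case $p\geq2$. The case $p=1$ is trivial. For $1<p<2$, apply the Riesz--Thorin theorem to the linear map $(X_a)\mapsto\sum_aX_a^\circ$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
Case (G) is immediate. For (M) we adapt the arguments of \cite{Br}. Lemma \ref{lem:ros} gives $\|\la h,V\ra\|_2\les\|V(0)\|_2\|h\|_{L^2}$, and the same bound for centered pointwise functions of $V$.

Let $X_j$ be centered variables attached to sets at mutual distance at least $r$, with $\rho(r)\leq\frac12$. Changing the signs of any subfamily multiplies $\E|\sum X_j|^2$ by $1+O(\rho(r))$. Averaging over all signs gives $\E|\sum X_j|^2=(1+O(\rho(r)))\sum\E|X_j|^2$.

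The functions $F_n(k)=n^{-d}\E|\int_{[0,n]^d}e^{-ik\cdot x}V(x)dx|^2$ are continuous and uniformly bounded. Fill $[0,N]^d$ with cubes of side $n$ separated by corridors of width $\sqrt n$. The two preceding estimates give
\[
\sup_k|F_N(k)-F_n(k)|\les\rho(\sqrt n)+(n^{-1/2}+n/N)^{1/2}.
\]
So $F_n$ converges uniformly. The $F_n$ are the Fej\'er means of the spectral measure, so the limit is $\hat R$.

For the last claim we show that $\E e^{i\la h_n,V\ra}-\exp(-\frac12\E\la h_n,V\ra^2)\to0$. By the first estimate and truncation, we may assume that $V$ is bounded. Fix $N$, and cut $\R^d$ into $N$ slabs perpendicular to the first axis that carry equal parts of $\int h_n^2$. Remove corridors of width $r_n$ between them, where $r_n\to\infty$ so slowly that the corridors carry a vanishing part. Let $X_1,\dots,X_N$ be the integrals of $h_nV$ over the remaining slabs. Since $\rho(r_n)\to0$, they are asymptotically uncorrelated, and $\E e^{i\sum X_j}-\prod\E e^{iX_j}\to0$. By Lemma \ref{lem:ros}, $\E|X_j|^3\les N^{-3/2}+o(1)$. A Taylor expansion bounds the limit superior of the original difference by $CN^{-1/2}$. Let $N\to\infty$.
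\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
By \cite[Theorem 2.2]{GB16}, if $V$ is stationary, ergodic, centered and square integrable, with $\int\hat R(k)|k|^{-2}dk<\infty$, then $u_\eps(t,x)\to u_{hom}(t,x)$ in probability for every bounded continuous $f$. Assumption \ref{ass} implies these hypotheses.

In macroscopic variables, $\bar P_{s/\eps^2}$ is convolution with a kernel $K_s^\eps$, and $|K_s^\eps|\leq q_s$. By the cited theorem and domination, $q_u\star K_s^\eps\to e^{-\sigma^2s/2}q_{s+u}$ in $L^1$ for fixed $s$, uniformly in $u\geq h>0$. By \eqref{eq:trivial}, $\|K_{s+u}^\eps-q_u\star K_s^\eps\|_{L^1}\leq\sigma\sqrt u$. Write any time in $[h,T]$ as $jh+u$ with $j$ an integer and $h\leq u<2h$, and use \eqref{eq:trivial} directly for times below $h$. The limit superior of the supremum in the lemma is then $O(\sqrt h)$. Let $h\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crude}]
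Put $\lambda=\eps^2t$. Since $d\geq3$, the variable $\int_0^\infty F(B_s)ds$ has all moments when $F\geq0$ is bounded and integrable, by Kac's moment formula. In case (G), $\theta_u$ is Gaussian given $B$, with variance at most $\eps^2\int_0^t\int_0^t|R(B_s-B_{s'})|\,ds\,ds'$. Hence $\E\E_x|\theta_u|^n\les\lambda^{n/2}$, which implies both claims.

In case (M), for $a\in\C_1$ let $\tau_a=\int_0^t1_a(B_s)ds$ and $X_a=\eps\int_0^u(V1_a)(B_s)ds$. Given $B$, the variable $X_a$ depends only on $V|_a$, and $\|X_a\|_\nu\les\eps\tau_a$. For $r\geq2$,
\[
\sum_a\tau_a^r\leq\int_0^t\Big(\int_0^t1_{\{|B_{s'}-B_s|\leq\sqrt d\}}ds'\Big)^{r-1}ds.
\]
So $t^{-1}\sum_a\tau_a^r$ has bounded moments of every order. Also $\eps^\nu t\leq\lambda^{\nu/2}$. The first claim now follows from Lemma \ref{lem:ros}, applied for fixed $B$.

For the second claim, let $\tilde X_a=X_a1_{\{|X_a|\leq\eta\}}$. Then
\[
|e^{i\theta_u}-1|\leq\Big|\sum_a\tilde X_a\Big|+2\sum_a1_{\{|X_a|>\eta\}}.
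\]
Since $\E X_a=0$, we have $|\E\tilde X_a|\leq\eta^{-1}\E X_a^2$. Lemma \ref{lem:ros} and $\lambda\les\eta^3$ give
\[
\E_x\E\Big|\sum_a\tilde X_a\Big|^n\les(\lambda/\eta)^n+\lambda^{n/2}+\eta^{n-\nu}\eps^\nu t\les\lambda^{\nu/2}\eta^{n-\nu}.
\]
By Jensen's inequality, this controls the contribution of the first sum to $Y_u(\phi)$.

The second sum contributes $2\sum_aH_a$, where $H_a=\int|\phi(x)|\,\Pb_x(|X_a|>\eta)\,dx$ depends only on $V|_a$. The expected volume of a Wiener sausage up to time $t\geq1$ is $O(t)$. So, for every potential,
\[
0\leq H_a\leq\|\phi\|_{L^\infty}\int\Pb_x(\tau_a>0)\,dx\les\eta.
\]
By Markov's inequality with exponents $2$ and $\nu$, the number $\bar H=\sum_a\E H_a$ satisfies $\bar H\les\lambda/\eta^2\les\eta$ and $\bar H\les\lambda^{\nu/2}\eta^{-\nu}$. Lemma \ref{lem:ros} yields
\[
\E\Big(\sum_aH_a\Big)^n\les\bar H^n+(\eta\bar H)^{n/2}+\eta^{n-1}\bar H\les\eta^{n-1}\bar H\les\lambda^{\nu/2}\eta^{n-\nu-1}.\qedhere
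\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.

\bibitem{B08} G. Bal, \emph{Central limits and homogenization in random media}, Multiscale Model. Simul. 7 (2008).

\bibitem{B10} G. Bal, \emph{Homogenization with large spatial random potential}, Multiscale Model. Simul. 8 (2010).

\bibitem{Ba} T. Ba{\l}aban, \emph{Regularity and decay of lattice Green's functions}, Comm. Math. Phys. 89 (1983).

\bibitem{Br} R. C. Bradley, \emph{On the spectral density and asymptotic normality of weakly dependent random fields}, J. Theoret. Probab. 5 (1992).

\bibitem{DS} Y. Deng and H. Shen, \emph{The four-dimensional Anderson model: a case study for critical SPDEs}, arXiv:2607.10105.

\bibitem{Di} J. Dimock, \emph{The renormalization group according to Balaban I. Small fields}, arXiv:1108.1335.

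\bibitem{Du} P. Duch, \emph{Flow equation approach to singular stochastic PDEs}, arXiv:2109.11380.

\bibitem{DGO} M. Duerinckx, A. Gloria and F. Otto, \emph{The structure of fluctuations in stochastic homogenization}, arXiv:1602.01717.

\bibitem{FOP} R. Figari, E. Orlandi and G. Papanicolaou, \emph{Mean field and Gaussian approximation for partial differential equations with random coefficients}, SIAM J. Appl. Math. 42 (1982).

\bibitem{GR} S. Gabriel and T. Rosati, \emph{Fluctuations in the weakly coupled 4D Anderson Hamiltonian}, arXiv:2602.22509.

\bibitem{GO} A. Gloria and F. Otto, \emph{The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations}, arXiv:1510.08290.

\bibitem{GB15} Y. Gu and G. Bal, \emph{Fluctuations of parabolic equations with large random potentials}, arXiv:1312.0238.

\bibitem{GB16} Y. Gu and G. Bal, \emph{Weak convergence approach for parabolic equations with large, highly oscillatory, random potential}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016), 261--285; numbering as in arXiv:1304.5005.

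\bibitem{GM} Y. Gu and J.-C. Mourrat, \emph{Scaling limit of fluctuations in stochastic homogenization}, arXiv:1503.00578.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. 104 (1986).

\bibitem{Ku} A. Kupiainen, \emph{Renormalization group and stochastic PDEs}, Ann. Henri Poincar\'e 17 (2016).

\bibitem{UP} S. Utev and M. Peligrad, \emph{Maximal inequalities and an invariance principle for a class of weakly dependent random variables}, J. Theoret. Probab. 16 (2003), 101--115.

\end{thebibliography}

\end{document}
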